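\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\la}{\lambda_{1,p}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Critical exponents in a K\"ahler class]{Critical exponents for the $p$-Laplacian in a K\"ahler class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(M,\omega_0)$ be a compact K\"ahler manifold of complex dimension $n$. We show that the first eigenvalue $\la$ of the $p$-Laplacian is bounded on the K\"ahler class of $\omega_0$ if and only if $p\le 2$. For $n\ge2$, unboundedness survives two-sided bounds on the volume form: if $\kappa>1$ and $p\ge 2(\kappa+1)/(\kappa-1)$, the class contains metrics $\omega$ with $\kappa^{-1}\omega_0^n\le\omega^n\le\kappa\,\omega_0^n$ and $\la$ arbitrarily large. This exponent is sharp for all $n\geq2$ and all $\kappa$: for smaller $p$ we give an explicit upper bound on flat tori.
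\end{abstract}

\maketitle

\section{Introduction}

\noindent
Throughout, $(M,\omega_0)$ is a compact connected K\"ahler manifold of complex dimension $n$. We identify a K\"ahler form $\omega$ with its Riemannian metric and write $\nu_\omega=\omega^n/n!$. For $p>1$, the least positive eigenvalue of the $p$-Laplacian $u\mapsto-\operatorname{div}(|du|^{p-2}du)$ is the best constant in the $L^p$ Poincar\'e inequality \cite{Ve}:
\begin{equation}\label{var}
\la(\omega)=\inf\left\{\frac{\int_M|du|_\omega^p\,\nu_\omega}{\min_{c\in\R}\int_M|u-c|^p\,\nu_\omega}\ \Big|\ u\in W^{1,p}(M)\ \text{nonconstant}\right\}.
\end{equation}
The minimum in the denominator is reached at the number $c$ for which $|u-c|^{p-2}(u-c)$ has mean zero.

Let $\K$ be the set of K\"ahler forms cohomologous to $\omega_0$. They all have the same volume $\Vol(M)$, and one may ask whether $\la$ is bounded on $\K$. For $p=2$ this question has a long history. Curves were treated by Hersch \cite{He} and Yang and Yau \cite{YY}, and projective manifolds by Bourguignon, Li and Yau \cite{BLY}. Kokarev \cite{Ko} bounded the higher eigenvalues, following a question of Yau \cite{Yau}, and Yuan \cite{Yu} has recently shown that every Laplace eigenvalue is bounded on every K\"ahler class. The resulting invariants are studied in \cite{Me}.

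For $p\ne2$ the analogous problem is understood in conformal geometry. Matei \cite{Ma} proved that, at fixed volume, $\la$ is bounded on a conformal class exactly when $p$ is at most the real dimension; see \cite{CP} for higher eigenvalues. This settles the case $n=1$. It says nothing about $\K$ for $n\ge2$, since conformal K\"ahler metrics are then homothetic. The estimates that we know for $\la$ on compact K\"ahler manifolds, such as \cite{BS,WZ}, require curvature assumptions.

We answer the question in all dimensions. We also consider the much smaller sets
$$
\K_\kappa=\{\omega\in\K\mid \kappa^{-1}\omega_0^n\le\omega^n\le\kappa\,\omega_0^n\},\qquad\kappa>1 .
$$
On $\K_\kappa$ the linear theory is uniform from below as well: Guo, Phong, Song and Sturm \cite{GPSS} obtained a uniform $L^2$ Sobolev inequality and lower bounds for the Laplace eigenvalues. The behaviour of $\la$ on $\K_\kappa$ turns out to be governed by the exponent
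$$
p_\kappa=2\,\frac{\kappa+1}{\kappa-1},
$$
which does not depend on $n$:

$\bullet$ for $p<p_\kappa$ and $(M,\omega_0)$ a flat torus, we bound $\la$ on $\K_\kappa$ explicitly in terms of $p$, $\kappa$ and $\lambda_{1,2}(\omega_0)$. The proof uses a quantity which is monotone along a parabolic Monge--Amp\`ere equation.

$\bullet$ for $p\ge p_\kappa$ and $n\ge2$, we prove that $\la$ is unbounded on $\K_\kappa$, for every $(M,\omega_0)$. We first build a K\"ahler metric on a cube in which many parallel segments are very short, and then place small copies of this cube all over $M$.

Since $p_\kappa\to2$ as $\kappa\to\infty$, it follows that $\la$ is bounded on a K\"ahler class if and only if $p\le2$. The critical exponent of a K\"ahler class is thus $2$ in every dimension, whereas that of a conformal class on the same manifold is $2n$.

\section{The case $p<p_\kappa$: upper bounds}

\noindent
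By a \emph{flat torus} we mean a quotient of $\C^n$ by a lattice, with a K\"ahler form $\omega_0$ having constant coefficients.

\begin{theorem}\label{upper}
Let $(M,\omega_0)$ be a flat torus, $\kappa>1$ and $2<p<p_\kappa$. Then every $\omega\in\K_\kappa$ satisfies
$$
\la(\omega)\le\frac{4\kappa}{(\kappa-1)(p_\kappa-p)}\,\big(2\lambda_{1,2}(\omega_0)\big)^{p/2}.
$$
\end{theorem}

\begin{remark}
The proof uses the flatness of $\omega_0$. We do not prove that $\la$ is bounded on $\K_\kappa$ for $2<p<p_\kappa$ on a general K\"ahler manifold.
\end{remark}

\noindent
For $p\le2$ no hypothesis on $M$ or on the volume form is needed. This is a direct consequence of the linear theory, by a standard comparison of exponents (cf.\ \cite{Li}).

\begin{proposition}\label{small}
If $1<p\le2$, then $\la(\omega)\le(2/p)^p\lambda_{1,2}(\omega)^{p/2}$ for every $\omega$. In particular $\la$ is bounded on $\K$.
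\end{proposition}

\noindent
Theorem \ref{upper} rests on two lemmas. Fix $q>1$, and for a function $H$ of one real variable put
$$
P[H]=-H''+(2q-1)H'-q(q-1)H,\qquad R[H]=-H''-H'.
$$
If $h(t)=tH(\log t)$, the inequalities $R[H]\ge0$ and $P[H]\ge0$ say that $h$ and $t^{-q}h$ are concave. These conditions play the part of the separate concavity in Burkholder's method \cite{Bu}.

\begin{lemma}\label{profile}
There is a function $H_0$ on $\R$ such that $H_0(0)=2$,
$$
H_0\ge q+1-(q-1)\kappa\quad\text{on }[-\log\kappa,\log\kappa]\quad\text{whenever }1<\kappa<\frac{q+1}{q-1},
$$
and $H_0$ is a locally uniform limit of smooth functions $H$ with $P[H]\ge0$, $R[H]\ge0$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{profile}]
Set
$$
H_0(s)=\begin{cases}
q+1-(q-1)e^{-s}&\text{if } s\le0,\\
e^{(q-1)s}\big(q+1-(q-1)e^{s}\big)&\text{if } s\ge0 .
\end{cases}
$$
At $s=0$ both expressions have value $2$, first derivative $q-1$ and second derivative $1-q$, so $H_0$ is of class $C^2$. The lower bound is clear. For $s\le0$ we have $R[H_0]=0$ and $P[H_0]=q(q^2-1)(e^{-s}-1)\ge0$. For $s\ge0$ we have $P[H_0]=0$ and $R[H_0]=q(q^2-1)e^{(q-1)s}(e^s-1)\ge0$. Since $P$ and $R$ have constant coefficients, the mollifications of $H_0$ satisfy the same inequalities.
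\end{proof}

\noindent
In the next lemma we use the following theorem of Picard and Zhang \cite{PZ}, which extends Cao's result \cite{Cao} for $G(s)=s$. \emph{Let $G:\R\to\R$ be smooth with $G'>0$. For any smooth initial value with $\omega_0+i\partial\bar\partial\varphi>0$, the equation}
\begin{equation}\label{flow}
\frac{\partial\varphi}{\partial t}=G\Big(\log\frac{\omega_t^n}{\omega_0^n}\Big),\qquad\omega_t=\omega_0+i\partial\bar\partial\varphi>0,
\end{equation}
\emph{has a smooth solution for all $t\ge0$, and $\omega_t$ converges smoothly to a form in $\K$ whose volume form is a constant multiple of $\omega_0^n$.} No concavity of $G$ is required. By Calabi's uniqueness theorem, the limit is $\omega_0$. (In (\ref{flow}) and below, $\omega_0$ always denotes the reference form, and not the initial value.)

\begin{lemma}\label{monotone}
Let $(M,\omega_0)$ be a flat torus and $\alpha\ne0$ a $(1,0)$-form with constant coefficients. Let $H$ be a smooth function with $H>0$, $P[H]\ge0$ and $R[H]\ge0$ on $[-\log\kappa,\log\kappa]$. Then for every $\omega\in\K_\kappa$,
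$$
\int_M|\alpha|_\omega^{2q}\,H\Big(\log\frac{\omega^n}{\omega_0^n}\Big)\,\nu_\omega\le H(0)\,|\alpha|_{\omega_0}^{2q}\Vol(M).
$$
\end{lemma}

\begin{proof}[Proof of Lemma \ref{monotone}]
On $[-\log\kappa,\log\kappa]$ define the positive functions
$$
w(s)=(q+1)e^{-s}H(s)^{\frac{2}{q-1}},\qquad\beta(s)=q(q-1)e^{-s}H(s)^{\frac{q+1}{q-1}} .
$$
They are chosen so that
\begin{equation}\label{choice}
\beta+\beta'=qwH',\qquad\beta'-q\beta=-qw\big((q-1)H-H'\big).
\end{equation}
Extend $w$ to a smooth positive function on $\R$, let $G$ be a primitive of $w$, and solve (\ref{flow}) starting from $\omega$. Write $\omega_t=ig_{j\bar k}dz_j\wedge d\bar z_k$, and put
$$
\Delta=g^{j\bar k}\partial_j\partial_{\bar k},\qquad\nu=\nu_{\omega_t},\qquad F=\log(\omega_t^n/\omega_0^n),\qquad a=g^{j\bar k}\alpha_j\overline{\alpha_k}>0 .
$$
Then $\partial_tF=\Delta G(F)$ and $\partial_t\nu=\Delta G(F)\,\nu$. By the maximum principle, $|F|\le\log\kappa$ for all $t$. From now on $H,w,\beta$ and their derivatives are evaluated at $F$. Since $\omega_t\to\omega_0$, it suffices to show that
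$$
I(t)=\int_Ma^qH\,\nu
$$
is nondecreasing.

Let $V$ be the vector field with components $V^j=g^{j\bar k}\overline{\alpha_k}$. At each point we use a unitary frame with $e_1=V/\sqrt a$, and subscripts denote covariant derivatives in this frame. Put $X_j=(\log a)_j$ and $Y_j=F_j$, and let $X'=(X_2,\dots,X_n)$, $Y'=(Y_2,\dots,Y_n)$ and $Z=X_1+Y_1$. We need three identities.

First, differentiating $a$ in time gives
\begin{equation}\label{at}
\partial_t\log a=-G(F)_{1\bar1}.
\end{equation}

Second, $\alpha$ is closed and holomorphic, so $S_{jk}=a^{-1/2}\nabla_j\alpha_k$ is symmetric, and $X_j=S_{j1}$. As $\omega_0$ is flat, the Ricci tensor of $\omega_t$ is $-F_{j\bar k}$. The Bochner formula for $\alpha$ (as in the Chern--Lu inequality \cite{Lu}) reads $\Delta a=a\sum|S_{jk}|^2-aF_{1\bar1}$. Hence
\begin{equation}\label{bochner}
\Delta\log a+F_{1\bar1}=\sum_{j,k}|S_{jk}|^2-\sum_j|S_{j1}|^2\ge|X'|^2 .
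\end{equation}

Third, we have $\nabla_jV^k=0$ and $V^j\nabla_j\overline{V^k}=aS_{1k}=aX_k$. So for real functions $W$ and $U$, the divergence of the $(1,0)$ vector field $a^{-1}W\,(\overline VU)\,V$ equals
$$
(W_1-WX_1)U_{\bar1}+WU_{1\bar1}+W\sum_{k\ge1}X_kU_{\bar k}.
$$
Integrating, we obtain
\begin{equation}\label{parts}
\int_MWU_{1\bar1}\,\nu=-\re\int_M\Big(W_1U_{\bar1}+W\sum_{k\ge2}X_kU_{\bar k}\Big)\nu .
\end{equation}

By (\ref{at}),
$$
I'=\int_Ma^q\big(-qH\,G(F)_{1\bar1}+(H+H')\,\Delta G(F)\big)\,\nu .
$$
We integrate by parts, using (\ref{parts}) for the first term and $G(F)_j=wY_j$. With $\langle X',Y'\rangle=\sum_{k\ge2}X_k\overline{Y_k}$, this gives
\begin{multline*}
I'=\re\int_Ma^qw\Big\{q\big((q-1)H-H'\big)X_1\overline{Y_1}+\big((q-1)H'-H''\big)|Y_1|^2\\
-qH'\langle X',Y'\rangle-(H'+H'')|Y'|^2\Big\}\,\nu .
\end{multline*}
Substituting $X_1=Z-Y_1$,
\begin{multline}\label{first}
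I'=\re\int_Ma^qw\Big\{q\big((q-1)H-H'\big)Z\overline{Y_1}+P[H]\,|Y_1|^2\\
-qH'\langle X',Y'\rangle+R[H]\,|Y'|^2\Big\}\,\nu .
\end{multline}
Next we multiply (\ref{bochner}) by $a^q\beta$ and integrate by parts, again using (\ref{parts}):
$$
0\ge\re\int_Ma^q\Big\{(q\beta X_1+\beta'Y_1)\overline Z+(q+1)\beta|X'|^2+(\beta+\beta')\langle X',Y'\rangle\Big\}\,\nu .
$$
Here $\re\big((q\beta X_1+\beta'Y_1)\overline Z\big)=q\beta|Z|^2+(\beta'-q\beta)\re(Z\overline{Y_1})$. When this inequality is added to (\ref{first}), both mixed terms cancel by (\ref{choice}). What remains is
$$
I'\ge\int_Ma^q\Big\{q\beta|Z|^2+(q+1)\beta|X'|^2+wP[H]\,|Y_1|^2+wR[H]\,|Y'|^2\Big\}\,\nu\ge0 .\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
Take $q=p/2$. Then $q+1-(q-1)\kappa=\frac12(\kappa-1)(p_\kappa-p)>0$. Let $\xi$ be a shortest nonzero covector for which $u(x)=\cos\xi(x)$ is defined on $M$, so that $\lambda_{1,2}(\omega_0)=|\xi|_{\omega_0}^2$. Let $\alpha$ be the $(1,0)$-part of $\xi$. The ratio $|\xi|_\omega/|\alpha|_\omega$ is a universal constant. We apply Lemma \ref{monotone} to the functions $H$ of Lemma \ref{profile} and let $H\to H_0$. This gives
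$$
\int_M|du|_\omega^p\,\nu_\omega\le\int_M|\xi|_\omega^p\,\nu_\omega\le\frac{4}{(\kappa-1)(p_\kappa-p)}\,|\xi|_{\omega_0}^p\Vol(M).
$$
The distribution of $u$ under $\nu_{\omega_0}$ is symmetric, and $u^2$ has mean $1/2$. By convexity, for every $c\in\R$,
$$
\int_M|u-c|^p\,\nu_\omega\ge\kappa^{-1}\int_M|u|^p\,\nu_{\omega_0}\ge\kappa^{-1}2^{-p/2}\Vol(M).
$$
The theorem follows from (\ref{var}).
\end{proof}

\begin{proof}[Proof of Proposition \ref{small}]
Let $u$ be an eigenfunction for $\lambda=\lambda_{1,2}(\omega)$. For $c\in\R$ put $v=u-c$ and $f=\operatorname{sgn}(v)|v|^{2/p}$. By the intermediate value theorem we can choose $c$ so that $|f|^{p-2}f$ has mean zero. Since $u$ has mean zero, $\int|dv|^2\le\lambda\int v^2$. H\"older's inequality then gives
$$
\int_M|df|^p\,\nu_\omega\le\Big(\frac2p\Big)^p\Big(\int_Mv^2\,\nu_\omega\Big)^{1-\frac p2}\Big(\int_M|dv|^2\,\nu_\omega\Big)^{\frac p2}\le\Big(\frac2p\Big)^p\lambda^{\frac p2}\int_M|f|^p\,\nu_\omega .
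$$
Finally, $\lambda_{1,2}$ is bounded on $\K$, by \cite{BLY} if $M$ is projective and by \cite[Theorem 1]{Yu} in general.
\end{proof}

\section{The case $p\ge p_\kappa$: large eigenvalues}

\noindent
In holomorphic coordinates $z_j=x_j+iy_j$, we call $A$ the \emph{matrix} of the form $\frac i2\sum A_{jk}dz_j\wedge d\bar z_k$. If $A>0$, the volume element is $\det A$ times Lebesgue measure, and both $\partial/\partial x_j$ and $\partial/\partial y_j$ have squared length $A_{jj}$. We write $\Hc\psi=(4\,\partial^2\psi/\partial z_j\partial\bar z_k)$ for the matrix of $2i\partial\bar\partial\psi$. If $\psi$ depends on $x_k$ alone, then $\Hc\psi=\psi''E_k$, where $E_k$ is the diagonal matrix whose only nonzero entry is a $1$ in position $k$. The Lebesgue measure of a set $V$ is denoted by $|V|$.

\begin{theorem}\label{large}
Let $(M,\omega_0)$ be a compact K\"ahler manifold of dimension $n\ge2$, let $\kappa>1$ and $p\ge p_\kappa$. Then $\la$ is unbounded on $\K_\kappa$. The metrics with large $\la$ can be taken of the form $\omega_0+2i\partial\bar\partial\varphi$ with $\varphi$ arbitrarily small in $C^1$.
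\end{theorem}

\begin{remark}
The hypothesis $n\ge2$ is necessary. On a curve, the metrics in $\K_\kappa$ are uniformly equivalent to $\omega_0$, so $\la$ is bounded on $\K_\kappa$ for every $p$.
\end{remark}

\noindent
Together with the results of Section 2, this yields:

\begin{corollary}\label{class}
On any compact K\"ahler manifold, $\la$ is bounded on a given K\"ahler class if and only if $p\le2$.
\end{corollary}

\begin{corollary}\label{torus}
On a flat torus of dimension $n\ge2$, $\la$ is bounded on $\K_\kappa$ if and only if $p<p_\kappa$.
\end{corollary}

\begin{remark}
By Moser's argument, every $\omega\in\K$ is the pullback of $\omega_0$ by a diffeomorphism. So for $p>2$, $\la$ is unbounded on the K\"ahler metrics compatible with the fixed symplectic form $\omega_0$. For $p=2$ and $[\omega_0]$ rational, Polterovich \cite{Po} proved that it is bounded on this set.
\end{remark}

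\noindent
We first work in $\C^n$. Lemma \ref{split} is the elementary step of convex integration \cite{MS}, in a form which leaves one direction free. In Lemma \ref{cube} we iterate it along a staircase laminate, a device introduced by Faraco \cite{Fa} (see also \cite{AFS}). Large second derivatives for Monge--Amp\`ere equations with pinched density go back to Wang \cite{Wa} in the real case; for examples on compact K\"ahler manifolds see \cite{SO}. What we need here is more specific: the metric has to be small along whole segments, and in all $2n$ directions.

We write the points of $\C^n$ as $(x',y_1)$, where $x'\in\R^{2n-1}$ collects the other real coordinates.

\begin{lemma}\label{split}
Let $V\subset\R^{2n-1}$ be a nonempty bounded open set and $J'\Subset J$ bounded open intervals. Let $B,C$ be Hermitian matrices such that $B-C$ is a multiple of $E_k$, and let $A=\theta B+(1-\theta)C$ with $0<\theta<1$. For every $\eta\in(0,1)$ there are $\psi\in C_c^\infty(V\times J)$ and an open set $V'\subset V$ such that

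{\rm(i)} $A+\Hc\psi$ is everywhere within $\eta$ of the segment $[B,C]$;

{\rm(ii)} $A+\Hc\psi=B$ on $V'\times J'$, and $|V'|\ge(1-\eta)\theta|V|$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{split}]
Write $B-C=bE_k$. Let $\zeta:\R\to[0,1]$ be smooth and $1$-periodic, with mean $\theta$, and equal to $1$ on an open interval $\Theta$ of length $(1-\eta/3)\theta$. Let $h$ be a periodic function with $h''=b(\zeta-\theta)$, so that $A+h''E_k=\zeta B+(1-\zeta)C$. Choose an open set $V''\Subset V$ with $|V''|\ge(1-\eta/3)|V|$, and $\chi\in C_c^\infty(V\times J)$ with $0\le\chi\le1$ and $\chi=1$ on $V''\times J'$. Put
$$
\psi=\ep^2\chi\,h(x_k/\ep),\qquad V'=\{x'\in V''\mid x_k/\ep\in\Theta+\Z\}.
$$
Then $\Hc\psi=\chi\,h''(x_k/\ep)E_k+O(\ep)$, and the error term vanishes on $V''\times J'$. Moreover $|V'|\to|\Theta|\,|V''|$ as $\ep\to0$. So (i) and (ii) hold for small $\ep$.
\end{proof}

\noindent
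Let $t_1,\dots,t_{2n}$ be the real coordinates of $\C^n$, $\partial_l=\partial/\partial t_l$, $Q=(0,1)^{2n}$ and $p'=p/(p-1)$.

\begin{lemma}\label{cube}
Let $n\ge2$, $p\ge p_\kappa$ and $L>0$. There is $\psi\in C_c^\infty(Q)$ such that $A=I+\Hc\psi$ satisfies $A>0$ and $\kappa^{-1}<\det A<\kappa$ everywhere, and has the following property. For each $l$, put $\sigma_l=|\partial_l|_A^{-p}$. Then there is a bounded measurable function $\rho_l\ge0$ on $Q$, independent of $t_l$, with
\begin{equation}\label{rho}
m_l:=\int_Q\rho_l\ge L,\qquad\int_Q\rho_l^{p'}\sigma_l^{1-p'}\le2m_l .
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{cube}]
The tubes
$$
T_l=\Big\{t\in Q\ \Big|\ \frac{l-1}{2n}<t_j<\frac l{2n}\ \text{ for all }j\ne l\Big\},\qquad1\le l\le2n,
$$
are pairwise disjoint, because $2n\ge3$. It is therefore enough to fix $l$, to construct $\psi$ with support in $T_l$ and $\rho_l$ vanishing outside $T_l$, and to add the resulting $2n$ potentials. After a unitary change of coordinates we may assume that $t_l=y_1$ and $T_l=V_0\times(0,1)$, where $|V_0|=(2n)^{1-2n}$. Then $\sigma_l=A_{11}^{-q}$ with $q=p/2$.

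Let $T>0$, let $N$ be a large integer, $r=e^{T/N}$, and $r<\mu<\kappa$. Consider the diagonal matrices
\begin{align*}
D_s&=\diag(r^{-s},r^s,1,\dots,1),& C_s&=\diag(r^{-s},\mu^{-1}r^s,1,\dots,1),\\
D_s'&=\diag(r^{-s},r^{s+1},1,\dots,1),& C_s'&=\diag(\mu r^{-s-1},r^{s+1},1,\dots,1).
\end{align*}
We have $D_0=I$ and
\begin{align*}
D_s&=\theta D_s'+(1-\theta)C_s,&\theta&=\frac{\mu-1}{\mu r-1},\\
D_s'&=\theta'D_{s+1}+(1-\theta')C_s',&\theta'&=\frac{\mu-r}{\mu-1}.
\end{align*}
The difference $D_s'-C_s$ is a multiple of $E_2$, and $D_{s+1}-C_s'$ is a multiple of $E_1$. Call $[D_s',C_s]$ and $[D_{s+1},C_s']$ the segments of index $s$. On them the determinant lies in $[\mu^{-1},\mu]$ and the first diagonal entry is at most $\mu r^{-s}$. So if $\eta$ is small, every Hermitian matrix $A$ within $\eta$ of a segment of index $s<N$ satisfies
\begin{equation}\label{admissible}
A>0,\qquad\kappa^{-1}<\det A<\kappa,\qquad A_{11}\le\kappa r^{-s}.
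\end{equation}

Choose intervals $(0,1)=J_0\Supset J_1\Supset\dots\Supset J_N$ with $1-|J_N|\le e^{-qT(p'-1)}$. Suppose that the matrix constructed so far equals $D_s$ on $V_s\times J_s$. We apply Lemma \ref{split} on this set to the splitting of $D_s$. We apply it again to the splitting of $D_s'$, on the product set where the matrix has become $D_s'$. This produces an open set $V_{s+1}\subset V_s$ such that the new matrix equals $D_{s+1}$ on $V_{s+1}\times J_{s+1}$. After $N$ rounds we have $\psi\in C_c^\infty(T_l)$ and sets $V_0\supset\dots\supset V_N$ with
\begin{equation}\label{survive}
|V_s|\ge\Big((1-\eta)^2\,\frac{\mu-r}{\mu r-1}\Big)^s\,|V_0|.
\end{equation}
The domains of the $2N$ steps are nested, so the value of $A=I+\Hc\psi$ at a point is decided by the last step whose domain contains that point. Hence (\ref{admissible}) holds on $V_s\times J_s$ for every $0\le s\le N$.

Define
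$$
\rho_l(x',y_1)=\kappa^{-q}\sum_{s=1}^N\big(r^{qs}-r^{q(s-1)}\big)\,\mathbf 1_{V_s}(x').
$$
If $s$ is the largest index with $x'\in V_s$, then $\rho_l\le\kappa^{-q}r^{qs}$. By (\ref{admissible}), $\rho_l\le\sigma_l$ when $y_1\in J_N$, and $\rho_l\le e^{qT}\sigma_l$ everywhere. Since $\rho_l$ does not depend on $y_1$,
$$
\int_Q\rho_l\,(\rho_l/\sigma_l)^{p'-1}\le m_l\big(1+(1-|J_N|)\,e^{qT(p'-1)}\big)\le2m_l .
$$

It remains to choose the parameters. By (\ref{survive}),
$$
m_l\ge\kappa^{-q}|V_0|\,(1-r^{-q})\sum_{s=1}^N\Big(r^q(1-\eta)^2\,\frac{\mu-r}{\mu r-1}\Big)^s .
$$
Let $\eta\to0$, then $\mu\to\kappa$, and then $N\to\infty$. Since
$$
\log\frac{\kappa-r}{\kappa r-1}=-\frac{p_\kappa}{2}\,\frac TN+O(N^{-2}),
$$
the right-hand side tends to
$$
\kappa^{-q}|V_0|\,q\int_0^Te^{(p-p_\kappa)t/2}\,dt\ \ge\ \kappa^{-q}|V_0|\,qT .
$$
We fix $T$ so that the last number exceeds $L$. For suitable $N$, $\mu$ and $\eta$ we then have $m_l\ge L$.
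\end{proof}

\noindent
We now pass from the cube to $M$. The lower bound for the energy is obtained by the duality argument customary in homogenization (cf.\ \cite{BD}).

\begin{proof}[Proof of Theorem \ref{large}]
Fix $L>0$. Take $\psi,A,\sigma_l,\rho_l$ from Lemma \ref{cube} and extend them to $\Z^{2n}$-periodic functions. The values of $A$ form a compact set, which contains $I$. So there is $\delta>0$ such that, for every Hermitian matrix $A^0$ within $\delta$ of $I$, we have everywhere
\begin{equation}\label{delta}
\tfrac12I\le A^0\le2I,\qquad\tfrac12A\le A^0+\Hc\psi\le2A,\qquad\kappa^{-1}<\frac{\det(A^0+\Hc\psi)}{\det A^0}<\kappa .
\end{equation}
Cover $M$ by finitely many coordinate balls $B_i$, each relatively compact in a holomorphic chart in which the matrix of $\omega_0$ is within $\delta$ of $I$. The open sets $U_i=B_i\setminus\bigcup_{j<i}\overline{B_j}$ are disjoint and cover $M$ up to a null set. We regard $U_i$ as a subset of $\C^n$ by means of its chart.

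For $\ep>0$, let $\varphi_\ep(z)=\ep^2\psi(z/\ep)$ on each cube of the grid $\ep\Z^{2n}$ whose closure lies in $U_i$, for every $i$, and let $\varphi_\ep=0$ elsewhere. This function is smooth on $M$ and tends to $0$ in $C^1$. By (\ref{delta}), the form $\omega_\ep=\omega_0+2i\partial\bar\partial\varphi_\ep$ belongs to $\K_\kappa$, and
\begin{equation}\label{equiv}
K^{-1}\omega_0\le\omega_\ep\le K\omega_0
\end{equation}
with $K$ independent of $\ep$. We claim that
\begin{equation}\label{claim}
\ell:=\liminf_{\ep\to0}\la(\omega_\ep)\ge c\,L\,\la(\omega_0),
\end{equation}
where $c>0$ depends only on $n$, $p$ and $\kappa$. Since $L$ is arbitrary, this will prove the theorem.

We may assume $\ell<\infty$. By (\ref{var}), along a sequence $\ep\to0$ there are functions $u_\ep$ with
$$
\int_M|u_\ep|^p\,\nu_{\omega_\ep}=\min_{b\in\R}\int_M|u_\ep-b|^p\,\nu_{\omega_\ep}=1,\qquad\int_M|du_\ep|^p_{\omega_\ep}\,\nu_{\omega_\ep}\to\ell .
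$$
By (\ref{equiv}) they are bounded in $W^{1,p}(M,\omega_0)$. Passing to a subsequence, they converge in $L^p$ to some $u\in W^{1,p}(M)$. Since $\nu_{\omega_\ep}\le\kappa\,\nu_{\omega_0}$,
\begin{equation}\label{nonconst}
\min_{b\in\R}\int_M|u-b|^p\,\nu_{\omega_0}\ge\kappa^{-1}.
\end{equation}

Fix $i$, $l$ and $\chi\in C_c^\infty(U_i)$. For small $\ep$, the support of $\chi$ is covered by closed cubes of the grid contained in $U_i$. There, by (\ref{delta}),
$$
|du_\ep|^p_{\omega_\ep}\ge\frac{|\partial_lu_\ep|^p}{|\partial_l|^p_{\omega_\ep}}\ge2^{-p/2}\sigma_l(z/\ep)\,|\partial_lu_\ep|^p,\qquad\nu_{\omega_\ep}\ge\kappa^{-1}2^{-n}\,dt .
$$
Young's inequality gives, with $\sigma_l$ and $\rho_l$ evaluated at $z/\ep$,
$$
\sigma_l\,|\partial_lu_\ep|^p\ge p\,\rho_l\,\chi\,\partial_lu_\ep-(p-1)\,\rho_l^{p'}\sigma_l^{1-p'}|\chi|^{p'} .
$$
As $\ep\to0$, a bounded periodic function of $z/\ep$ converges weak-$*$ to its mean. Since $\rho_l$ does not depend on $t_l$, we can integrate by parts:
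$$
\int_{U_i}\rho_l(z/\ep)\,\chi\,\partial_lu_\ep\,dt=-\int_{U_i}\rho_l(z/\ep)\,u_\ep\,\partial_l\chi\,dt\ \longrightarrow\ m_l\int_{U_i}\chi\,\partial_lu\,dt .
$$
Using (\ref{rho}) and writing $c_1=\kappa^{-1}2^{-n-p/2}$, we obtain
$$
\liminf_{\ep\to0}\int_{U_i}|du_\ep|^p_{\omega_\ep}\,\nu_{\omega_\ep}\ge c_1m_l\int_{U_i}\big(p\,\chi\,\partial_lu-2(p-1)|\chi|^{p'}\big)\,dt .
$$
The supremum of the last integral over $\chi\in C_c^\infty(U_i)$ is $2^{1-p}\int_{U_i}|\partial_lu|^p\,dt$, and $m_l\ge L$. We average over $l$, sum over $i$, and use the first inequality in (\ref{delta}) to return to the metric $\omega_0$. This gives
$$
\ell\ge c_2\,L\int_M|du|_{\omega_0}^p\,\nu_{\omega_0},\qquad c_2=c_2(n,p,\kappa)>0 .
$$
By (\ref{var}) and (\ref{nonconst}), the integral is at least $\kappa^{-1}\la(\omega_0)$. This proves (\ref{claim}).
\end{proof}

\begin{proof}[Proof of Corollary \ref{class}]
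For $p\le2$, apply Proposition \ref{small}. Let $p>2$. If $n\ge2$, choose $\kappa$ so large that $p_\kappa\le p$, and apply Theorem \ref{large}. If $n=1$, then $\K$ consists of the metrics conformal to $\omega_0$ with the same area. In this case we use Matei's theorem \cite[Theorem 3.2]{Ma}: if $p$ exceeds the real dimension, $\la$ is unbounded on the metrics of given volume in any conformal class.
\end{proof}

\begin{proof}[Proof of Corollary \ref{torus}]
The ranges $p\le2$, $2<p<p_\kappa$ and $p\ge p_\kappa$ are covered by Proposition \ref{small}, Theorem \ref{upper} and Theorem \ref{large} respectively.
\end{proof}

\end{document}
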